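\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sel}{\mathcal{S}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{The yield stress of a dilute random suspension of rigid particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the counterpart of Einstein's viscosity formula for rigid particles suspended in a Bingham, Herschel--Bulkley or perfectly plastic medium of yield stress $\tau_0$. For randomly placed spheres of volume fraction $\phi$, we prove that the yield stress in simple shear is $\tau_0\big(1+(1+o(1))\phi/\log(1/\phi)\big)$. There is thus no term linear in $\phi$, in contrast with the standard estimate $\tau_0(1+3\phi/4)$. We also obtain the flow curve at all large Bingham numbers, and a formula for particles of any shape, which involves two widths of the particle and not its volume. For every straining motion that is not planar, the correction is linear in $\phi$ and is given by a one-particle problem. The upper bound in shear comes from an explicit flow. The matching lower bound combines a percolation estimate on shear bands with an optimal transport inequality in the logarithm of the distance to a particle.
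\end{abstract}

\section{Introduction}

This paper determines how a small amount of rigid particles changes the stress needed to make a yield-stress fluid flow.

For a Newtonian fluid of viscosity $\eta$, Einstein \cite{einstein} found that spheres of volume fraction $\phi$ produce the effective viscosity
\begin{equation}\label{einstein}
\hat\eta\approx\eta\Big(1+\frac52\phi\Big).
\end{equation}
Keller, Rubenfeld and Molyneux \cite{krm} justified \eqref{einstein} by variational bounds, and Haines and Mazzucato \cite{hm} studied it for a cubic array in a finite container, through upper and lower bounds on the dissipation. The formula is now established for very general arrangements \cite{ns,hw,gvh,dg}. In all of these works the first correction is a sum of one-particle contributions, and it does not depend on how the particles are placed.

In concrete, muds, lavas and pastes, the suspending fluid has a yield stress. Its stress in simple shear is modeled by $\tau_0+\eta\dot\gamma^n$, where $\dot\gamma$ is the shear rate. The standard prediction for such a suspension is that of Chateau, Ovarlez and Trung \cite{cot}, who applied the variational method of Ponte Casta\~neda \cite{pc} and Suquet \cite{suquet}. Their yield stress is $\tau_0\sqrt{(1-\phi)\hat\eta/\eta}$, with $\hat\eta/\eta$ the Newtonian relative viscosity. In the dilute limit this gives
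\begin{equation}\label{cot}
\tau_0\Big(1+\frac34\phi\Big).
\end{equation}
They point out that \eqref{cot}, unlike \eqref{einstein}, is not exact. On the other hand, it has been known since Drucker \cite{drucker} that rigid particles give no strengthening at all if a shear plane can pass between them, as it can for a cubic array. Idiart and Ponte Casta\~neda \cite{ipc} found, within an approximate theory, that the dilute limit for pores is linear under axisymmetric loading and singular under simple shear. Simulations of planar periodic composites \cite{iwpp} show long bands attached to each rigid inclusion. We know of no rigorous determination of the leading correction for randomly placed rigid particles.

We prove that, for random spheres, the yield stress in simple shear is
\begin{equation}\label{goal}
\hat\tau_0=\tau_0\Big(1+(1+o(1))\frac{\phi}{\log(1/\phi)}\Big),\qquad \phi\to0 .
\end{equation}
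More generally, in terms of the Bingham number $\Bi=\tau_0/(\eta\dot\gamma^n)$, the shear stress is
\begin{equation}\label{flowcurve}
\hat\tau(\dot\gamma)=\tau_0+\eta\dot\gamma^n+(1+o(1))\,\frac{\tau_0\,\phi}{\log\min(1/\phi,\Bi)}
\end{equation}
as $\phi\to0$ and $\Bi\to\infty$, at any relative rate. The spheres may be Poisson distributed or follow the hard-sphere Gibbs measure, and no gap between them is required. Theorem \ref{thm_shear} gives the constant for particles of arbitrary shape. Theorem \ref{thm_nonplanar} shows that the logarithm is peculiar to planar motions: for every other mean strain, a linear law of Einstein's type holds with a positive coefficient. Hence, already at order $\phi$, the suspension is not described by a von Mises criterion with a single effective yield stress.

The correction in \eqref{goal} is a collective effect. It vanishes for a cubic array, and the logarithm measures the distance $\phi^{-1/2}$ that a shear plane travels between two particles.

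Two limitations should be stated. As in \cite{krm,hm,cot}, we compute the instantaneous response of a given distribution of particles, and we do not follow their motion. Also, \eqref{goal} separates from a linear law only logarithmically, so it does not conflict with the agreement between \cite{cot} and experiments at moderate concentrations.

Section \ref{sec_setup} defines the model and Section \ref{sec_outline} explains the proof. Section \ref{sec_est} contains three general estimates. The main theorems are stated and proved in Section \ref{sec_main}.

We use the following notation. For a symmetric matrix $D$, we set $|D|:=(2D:D)^{1/2}$, and $\nabla^su$ is the symmetric gradient of $u$. We write $x'=(x_1,x_3)$, $y=(x_1/2,x_3)$, and
\[
S(\rho,h):=\{|x_1|\le\rho,\ |x_2|\le h,\ |x_3|\le\rho\}.
\]
A star denotes the mirror image under the exchange of $x_1$ and $x_2$. We call $S$ a horizontal slab and $S^*$ a vertical slab. The symbols $\lesssim$ and $O(\cdot)$ hide constants independent of the concentration and of $\Bi$.

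\subsection{Preliminaries}\label{sec_setup}

The particles are the sets $X+\mathcal O$, $X\in\PP$, where $\mathcal O\subset\R^3$ is bounded, open and connected. After a translation and a choice of the unit of length, $\mathcal O\subset B(0,1)$ and the projections of $\mathcal O$ on the $x_1$ and $x_2$ axes are $(-a_1,a_1)$ and $(-a_2,a_2)$. The centers form a stationary point process $\PP$, depending on a small parameter $\lambda$, with two properties.
\begin{itemize}
\item[(H1)] $\PP$ can be realized as a subset of a Poisson process of intensity $\lambda$.
\item[(H2)] For a fixed $C_0$, all bounded Borel sets $U$ and all $\theta\in[0,1]$,
\[
\E\, e^{-\theta\#(\PP\cap U)}\le \exp\big(\lambda|U|(\theta^2-\theta+C_0\lambda)\big).
\]
\end{itemize}
These hold for the Poisson, Mat\'ern and hard-sphere Gibbs processes (Remark \ref{rem_examples}). They imply that the volume fraction is $\phi=(1+o(1))\lambda|\mathcal O|$. Overlapping particles, if there are any, move as one body.

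The fluid is incompressible, with the dissipation potential
\[
W(D)=\tau_0|D|+\frac{\eta}{1+n}|D|^{1+n},\qquad \tau_0>0,\quad \eta\ge0,\quad n>0.
\]
The case $n=1$ is the Bingham fluid. The case $\eta=0$, that is $\Bi=\infty$, is perfect plasticity.

Let $E$ be symmetric and traceless with $|E|=1$. A random field $D$, jointly stationary with $\PP$, is \emph{admissible} if $\E W(D)<\infty$, $\E D=E$, and almost surely
\[
D=\nabla^su,\qquad u\in W^{1,1}_{\rm loc}(\R^3),\qquad \nabla\cdot u=0,\qquad D=0\ \text{ in every particle}.
\]
The effective potential is $\hat W(\dot\gamma E):=\inf\E W(\dot\gamma D)$, the infimum being over admissible fields. This is the infinite-volume form of the usual definition by least dissipation \cite{cot,dg}.

Simple shear corresponds to $E_0:=\frac12(\mathbf e_1\otimes \mathbf e_2+\mathbf e_2\otimes \mathbf e_1)$. Every $E$ with $\det E=0$ is a rotation of $E_0$. The shear stress $\hat\tau(\dot\gamma)$ is either one-sided derivative of the convex function $\dot\gamma\mapsto\hat W(\dot\gamma E_0)$, and the yield stress is $\hat\tau_0:=\hat\tau(0+)$.

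With $D$ we associate
\[
s:=2E:D,\quad p:=D-sE,\quad \mu:=|D|,\quad e:=\mu-s,\quad
\beta:=\frac{\mu^{1+n}-1}{1+n}-(s-1).
\]
Since $\E s=1$, we have
\begin{equation}\label{defJ}
\hat W(\dot\gamma E)=W(\dot\gamma E)+\tau_0\dot\gamma\,\J,\qquad
\J=\J(E,\lambda,\Bi):=\inf\E\Big[e+\frac{\beta}{\Bi}\Big].
\end{equation}
As a function of $D$, the excess $e$ is nonnegative, convex, positively homogeneous and Lipschitz. From $\mu^2=s^2+|p|^2$ we get
\begin{equation}\label{ep}
|p|^2\le2e\mu,\qquad\text{and}\qquad e\le\frac{|p|^2}{2s}\quad\text{if }s>0 .
\end{equation}
The function $\beta$ is nonnegative and superlinear, and it vanishes only at $E$. Thus, for all $\delta>0$,
\begin{equation}\label{beta}
|s-1|\le\delta+C_\delta\beta,\qquad \mu\lesssim1+\beta .
\end{equation}

\subsection{Outline}\label{sec_outline}

For $E=E_0$, the excess $e$ vanishes on all flows $(u_1(x_2),u_2(x_1),0)$ with $s\ge0$. These flows slide along two families of planes. A particle deflects the planes that meet it. Because planes are two-dimensional, a deflection that heals over a distance $R$ costs an amount proportional to $1/\log R$. The healing stops at
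\begin{equation}\label{defR}
R:=\min(1/\lambda,\Bi)^{1/2},\qquad T:=\log R ,
\end{equation}
where either another particle is met or viscosity becomes important. Building this flow gives the upper bound.

The lower bound is harder. The energy has linear growth, so the shear may concentrate on thin bands that select the emptiest parts of the suspension. We proceed in three steps. First, we show that the shear cannot concentrate on a set that is rare in the sense of percolation. It follows that a typical particle sees a uniform shear at distances somewhat larger than $R$. Second, we show that the horizontal and vertical slabs of different particles, which cross one another many times, make essentially separate contributions to $e$. Third, we average $s$ over horizontal discs of radius $r$ around a typical particle. This gives a density in $x_2$ that solves an approximate continuity equation, with $\log r$ as time. Its kinetic energy is controlled by $e$, and we bound that energy from below by duality.

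The last step uses the dynamic formulation of optimal transport of Benamou and Brenier \cite{bb}. The first uses the counting of binary trees familiar from renormalization arguments in percolation, as in \cite{rath}. Both are proved here in the form we need.

\section{Estimating the shear rate}\label{sec_est}

\subsection{Estimate of averages with vanishing marginals}

Let $E=E_0$. Then $s=2D_{12}$, and all the other entries of $D$ are entries of $p$. Put $q:=(D_{11}-D_{22},\,2D_{13})$, so that $|q|\le|p|$. If $D=\nabla^su$ and $\nabla\cdot u=0$, substitution gives, in the sense of distributions,
\begin{align}
\partial_1\partial_2s&=\partial_2^2D_{11}+\partial_1^2D_{22},\label{I1}\\
\partial_3^2s&=2(\partial_2\partial_3D_{13}+\partial_1\partial_3D_{23}-\partial_1\partial_2D_{33}),\label{I2}\\
\partial_1\partial_3s&=2(\partial_2\partial_3D_{11}+\partial_1^2D_{23}-\partial_1\partial_2D_{13}),\label{I3}\\
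\partial_2\Delta_ys&=\partial_2^2\,\nabla_y\cdot q+4\partial_1(\partial_1^2+\partial_3^2)D_{22}-6\partial_1\partial_2\partial_3D_{23}.\label{I4}
\end{align}
Here $\nabla_y=(2\partial_1,\partial_3)$ and $\Delta_y=4\partial_1^2+\partial_3^2$. The \emph{marginals} of a function $k$ on $\R^3$ are $\int k\,dx_2dx_3$ and $\int k\,dx_1dx_3$.

\begin{lemma}\label{lem_marg}
Let $k\in C_c^\infty(\R^3)$ have both marginals equal to zero.

(a) Suppose that $k$ is even in $x_3$ and that $k(x)=(\rho^2h)^{-1}\tilde k(x_1/\rho,x_2/h,x_3/\rho)$, where $\rho\ge h$ and $\supp\tilde k\subset[-1,1]^3$. Then
\[
\Big|\int ks\Big|\lesssim\frac{\|\tilde k\|_{C^2}}{\rho h^2}\int_{S(\rho,h)}|p| .
\]

(b) If $\int x_3k=0$ and $\supp k\subset[-L,L]^3$, then $|\int ks|\le C_{k,L}\int_{[-L,L]^3}|p|$.
\end{lemma}

\begin{proof}
Suppose first that $k$ is supported in $[-1,1]^3$. Fix an even $b\in C_c^\infty(-1,1)$ of integral one, and set $k_0=\int k\,dx_3$ and $k_1=\int x_3k\,dx_3$. Then
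\[
k=k_0\,b(x_3)-k_1\,b'(x_3)+\partial_3^2\Psi ,
\]
with $\Psi$ supported in the cube. Since the marginals vanish, $k_0b=\partial_1\partial_2A$ with $A$ supported in the cube as well.

In case (a), apply this to $\tilde k$, for which $k_1=0$. After rescaling, $k=\partial_1\partial_2A+\partial_3^2\Psi$, and each of $\partial_1^2A$, $\partial_2^2A$, $\partial_1\partial_2\Psi$, $\partial_1\partial_3\Psi$, $\partial_2\partial_3\Psi$ is $O(\|\tilde k\|_{C^2}/(\rho h^2))$. Now use \eqref{I1} and \eqref{I2}. In case (b), $k_1$ has integral zero and is therefore a divergence in $(x_1,x_2)$. The additional term is handled by \eqref{I3} and its mirror image.
\end{proof}

\subsection{Estimate of the strain on a rare set}

Tile $\R^3$ by cells of size $\rho\times h\times\rho$. For a cell $Q$, let $3Q$ be the union of $Q$ and its neighbors. If the law of a random field $F$ is periodic, $\langle F\rangle$ denotes the average of $\E F(x)$ over a period.

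\begin{lemma}\label{lem_rare}
Let $D$ be admissible, and assume that either $\rho=h$, or $E=E_0$ and $\rho\ge h$. Suppose that some cells are marked, the marks being jointly stationary with $D$ under the lattice of cells. Suppose also that, for some $\Lambda\ge120$ and all $j$, any $j$ given cells are all marked with probability at most $e^{-\Lambda j}$. Let $\mathcal B$ be the union of $3Q$ over the marked cells. Then
\[
\langle1_{\mathcal B}\,\mu\rangle\lesssim\frac1\Lambda\Big(\E\mu+\frac\rho h\,\E|p|\Big)+\E e .
\]
\end{lemma}

\begin{proof}
By scaling, take $h=1$. Cubes and distances refer to the variable $\xi=(x_1/\rho,x_2,x_3/\rho)$, in which the cells are unit cubes. Set
\[
\varepsilon_k=\frac{24}{\Lambda}\Big(\frac23\Big)^k,\qquad L_k=\lceil30e^{1/\varepsilon_k}\rceil,\qquad \ell_0=1,\qquad\ell_{k+1}=L_k\ell_k .
\]
Group the cells into nested lattices of cubes of side $\ell_k$, which we call the cubes of level $k$.

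\emph{Step 1: a local inequality.} Fix a smooth $\vartheta:\R\to[0,1]$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. For a cube $Q$ of level $k$ and center $\xi_Q$, let
\[
t_Q=\vartheta\Big(\varepsilon_k\log\frac{|\xi-\xi_Q|}{3\ell_k}\Big).
\]
Then $t_Q=1$ on $3Q$, its support has radius at most $\ell_{k+1}/10$, and $|\nabla_\xi^it_Q|\lesssim\varepsilon_k(\ell_k+|\xi-\xi_Q|)^{-i}$ for $i=1,2$. We claim that
\begin{equation}\label{local}
\Big|\int t_Qs\Big|\lesssim\varepsilon_k\int_{\supp t_Q}(\mu+\rho|p|).
\end{equation}
Place the origin at the center of $Q$. If $E=E_0$, test \eqref{I1} with $A=x_1x_2t_Q$. We have $\partial_1\partial_2A=t_Q+O(\varepsilon_k)$ and $|\partial_1^2A|+|\partial_2^2A|\lesssim\rho\varepsilon_k$, which gives \eqref{local}. If $\rho=1$, choose a homogeneous quadratic symmetric field $A$ with $\operatorname{curl}(\operatorname{curl}A)^{\mathsf T}=E$. The field $\operatorname{curl}(\operatorname{curl}(t_QA))^{\mathsf T}=t_QE+O(\varepsilon_k)$ is symmetric, divergence free and compactly supported. It is therefore orthogonal to $D$, and \eqref{local} follows again.

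\emph{Step 2: marks at higher levels.} Mark a cube $Q$ of level $k+1$ if $3Q$ contains two marked cubes of level $k$ at distance at least $10\ell_k$ in the maximum norm. By induction, a marked cube $Q$ of level $k$ gives rise to a binary tree whose leaves are $2^k$ distinct marked cells in $5Q$. The number $n_k$ of possible trees satisfies $n_{k+1}\le(3L_k)^6n_k^2$. Hence
\[
2^{-k}\log n_k\le\sum_{j\ge0}3\cdot2^{-j}\Big(5+\frac1{\varepsilon_j}\Big)=30+\frac\Lambda2\le\frac{3\Lambda}4 .
\]
So a given cube of level $k$ is marked with probability at most $\exp(-2^k\Lambda/4)$.

Call a marked cube a \emph{candidate} if its parent is not marked. If $Q$ and $Q'$ are candidates of level $k$ and the supports of $t_Q$ and $t_{Q'}$ meet, then $Q'$ lies in the triple of the parent of $Q$. Thus $Q'$ is within $10\ell_k$ of $Q$. At each level, these supports therefore have bounded overlap.

\emph{Step 3: covering.} Fix $m$ and put $F_m=0$. For $k=m-1,\dots,0$, retain a candidate $Q$ of level $k$ if $F_{k+1}<1$ somewhere on $3Q$. Let $F_k$ be $F_{k+1}$ plus the sum of $t_Q$ over the retained cubes of level $k$. Then $F_0\ge1$ on $3Q$ for every candidate $Q$ of level less than $m$. Following the ancestors of a marked cell, we find that $1_{\mathcal B}\le F_0+1_{\mathcal B_m}$, where $\mathcal B_m$ is the union of $3Q$ over the marked cubes of level $m$.

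Moreover, $F_0\lesssim1$. Indeed, given a point where $F_0>0$, take a retained cube $Q$ of lowest level $k$ with $t_Q>0$ there. The Lipschitz constant of $F_{k+1}$ is $O(1/\ell_{k+1})$, so $F_{k+1}\lesssim1$ on $\supp t_Q$. Level $k$ adds a bounded amount.

Summing \eqref{local} over the retained cubes and using bounded overlap, we obtain
\[
\langle F_0\mu\rangle=\langle F_0s\rangle+\langle F_0e\rangle\lesssim\sum_k\varepsilon_k\,(\E\mu+\rho\,\E|p|)+\E e .
\]
Finally, $\mu(x)$ is integrable with a law independent of $x$, so Step 2 gives $\langle1_{\mathcal B_m}\mu\rangle\to0$ as $m\to\infty$.
\end{proof}

\subsection{Estimate of the number of isolated particles}

Let $\Gamma=-\Gamma$ be a bounded set, depending on the parameters, such that $\lambda|\Gamma|\to0$. A point $X\in\PP$ is \emph{selected} if $X+\Gamma$ contains no other point of $\PP$. Let $\Sel$ be the set of selected points and $\lambda_\Sel$ its intensity.

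\begin{lemma}\label{lem_count}
We have $\lambda_\Sel/\lambda\to1$. Fix $\delta\in(0,1)$. If $\lambda$ and $\lambda|\Gamma|$ are small enough, then for all disjoint bounded sets $U_1,\dots,U_j$ of the same volume $v$,
\[
\mathbb P\big(|\#(\Sel\cap U_i)-\lambda v|>\delta\lambda v\ \text{ for all }i\big)\le\big(Ce^{-c\delta^2\lambda v}\big)^j .
\]
\end{lemma}

\begin{proof}
Let $N(U)=\#(\PP\cap U)$, and let $N'(U)$ count the unselected points in $U$. Both increase with the configuration. By (H1), $\E N(U)\le\lambda|U|$ and $\E N'(U)\le\lambda^2|\Gamma||U|$. By (H2) with $\theta=\sqrt\lambda$ and Jensen's inequality, $\E N(U)\ge(1-C\sqrt\lambda)\lambda|U|$. This proves the first claim.

Next we show that
\begin{equation}\label{conflict}
\E e^{2N'(U)}\le\exp(C\lambda^2|\Gamma||U|).
\end{equation}
We may assume that $\PP$ is Poisson. Color its points red or blue by fair coins. Let $N''$ count the red points $X\in U$ with a blue point in $X+\Gamma$. Then $\E[N''\,|\,\PP]\ge N'(U)/4$, so $\E e^{2N'(U)}\le\E e^{8N''}$. Given the blue points $Y$, the variable $N''$ is Poisson with mean at most $\lambda\sum_Y|U\cap(Y+\Gamma)|$. Therefore
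\[
\E e^{8N''}\le\exp\Big(\lambda\int\big(e^{C\lambda|U\cap(z+\Gamma)|}-1\big)\,dz\Big),
\]
and \eqref{conflict} follows because $\lambda|\Gamma|\le1$.

By (H1), (H2) and \eqref{conflict} respectively, each of the events
\[
N(U)>(1+\delta)\lambda|U|,\qquad N(U)<(1-\delta/2)\lambda|U|,\qquad N'(U)>\delta\lambda|U|/2
\]
has probability at most $e^{-c\delta^2\lambda|U|}$. On the event in the lemma, one of the three holds for at least $j/3$ of the sets $U_i$, and hence for their union. There are at most $3\cdot2^j$ choices.
\end{proof}

\begin{remark}\label{rem_examples}
The Poisson process satisfies (H1) and (H2). So does every stationary subset of it that keeps the points at distance more than $2$ from all others, by \eqref{conflict} and the Cauchy--Schwarz inequality. This covers the Mat\'ern processes.

A stationary hard-sphere Gibbs measure of activity $\lambda$ satisfies (H1) by \cite{gk}. Tilting it by $e^{-\theta N(U)}$ changes the activity in $U$ to $\lambda e^{-\theta}$. The tilted intensity is at most $\lambda$, so a given location is blocked with probability $O(\lambda)$. Hence the tilted mean of $N(U)$ is at least $\lambda e^{-\theta}|U|(1-C\lambda)$. This mean equals $-\partial_\theta\log\E e^{-\theta N(U)}$, and integration gives (H2).
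\end{remark}

\section{Asymptotics of the effective dissipation}\label{sec_main}

Throughout this section, $o(1)$ refers to the limit $\lambda\to0$, $\Bi\to\infty$. The value $\Bi=\infty$ is allowed. Set
\[
H:=\frac{a_1^3a_2^3}{a_1^3+a_2^3},\qquad \omega_i:=\frac H{a_i^3},\qquad\text{so that }\ \omega_1+\omega_2=1 .
\]

\begin{theorem}\label{thm_shear}
Under (H1) and (H2),
\[
\J(E_0,\lambda,\Bi)=(1+o(1))\,\frac{8\pi}{3}\,\frac{H\lambda}{\log\min(1/\lambda,\Bi)} .
\]
\end{theorem}

\begin{proof}
The right side is $(4\pi/3+o(1))H\lambda/T$. The two inequalities are Lemmas \ref{lem_lower} and \ref{lem_upper} below.
\end{proof}

\begin{corollary}
For spheres, \eqref{goal} and \eqref{flowcurve} hold.
\end{corollary}

\begin{proof}
For the unit ball, $H=1/2$ and $\phi\sim4\pi\lambda/3$. If $\eta=0$, we are done by \eqref{defJ}. Otherwise, regard $\J$ as a function of $b=1/\Bi=\eta\dot\gamma^n/\tau_0$. It is an infimum of nondecreasing affine functions, so it is concave and nondecreasing. By Theorem \ref{thm_shear},
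\[
0\le b\J'(b)\le2\big(\J(b)-\J(b/2)\big)=o(\J(b)).
\]
Differentiating \eqref{defJ} gives $\hat\tau=\tau_0+\eta\dot\gamma^n+\tau_0(\J+nb\J')$, which is \eqref{flowcurve}. Letting $\dot\gamma\to0$ gives \eqref{goal}.
\end{proof}

\begin{theorem}\label{thm_nonplanar}
Assume (H1) and (H2). Let $\mathcal O=B(0,1)$ and $\det E\ne0$. Then $\J(E,\lambda,\Bi)=(\kappa(E)+o(1))\phi$, where
\[
\kappa(E):=\frac3{4\pi}\inf\Big\{\int_{\R^3}e(E+\nabla^sw):\ w\in C_c^\infty,\ \nabla\cdot w=0,\ E+\nabla^sw=0\text{ in }B(0,1)\Big\}
\]
is positive and finite.
\end{theorem}

The proof is in Section \ref{sec_nonplanar}.

\begin{remark}
Allowing slip surfaces, that is, strains that are measures, does not change these results. Mollifying such a field gives an admissible field for a slightly smaller particle, and does not increase the dissipation.
\end{remark}

\subsection{Lower bound in simple shear}

Let $E=E_0$. It suffices to consider admissible fields such that
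\begin{equation}\label{apriori}
\E[e+\beta/\Bi]\le10\lambda/T .
\end{equation}
All estimates below are uniform over these fields. By \eqref{ep}, $\E\mu\lesssim1$ and $\E|p|\lesssim(\lambda/T)^{1/2}$. Set
\[
M=T^{1/10},\qquad r_1=R/M^2,\qquad R_1=R/M,\qquad R_2=M^2R,
\]
and select points using
\[
\Gamma=S(R_1,2)\cup S^*(R_1,2)\cup B(0,\lambda^{-1/3}/M).
\]
Since $\lambda R^2\le1$, we have $\lambda|\Gamma|\lesssim M^{-2}$. The setting is symmetric in $x_1$ and $x_2$, so each statement about horizontal slabs has a vertical counterpart, which we use freely. For $\rho,h\ge1$,
\begin{equation}\label{mult}
\#\big(\Sel\cap(x+S(\rho,h))\big)\lesssim h(1+\rho/R_1)^2,\qquad \#(\Sel\cap B(x,r))\lesssim1+M^3\lambda r^3 .
\end{equation}

Let $\E^0$ be the Palm expectation given a selected point at the origin. For a stationary field $F$, put $\bar F(x):=\E^0F(x)$. Equivalently,
\begin{equation}\label{palm}
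\int k\bar F=\lambda_\Sel^{-1}\,\E\Big[F(0)\sum_{X\in\Sel}k(-X)\Big].
\end{equation}
The field $\bar D$ vanishes in $\mathcal O$ and satisfies \eqref{I1}--\eqref{I4}. Write $P$ for the Palm average of $|p|$. Then $P^2\le2\bar e\bar\mu$, and Lemma \ref{lem_marg} holds for $\bar s$ with $P$ in place of $|p|$.

For $1\le h\le\rho$, \eqref{apriori}, \eqref{mult} and \eqref{palm} give
\begin{equation}\label{ebar}
\int_{S(\rho,h)}\bar e\lesssim\frac{h(1+\rho/R_1)^2}T,\qquad\qquad
\int_{S(\rho,h)}\bar\mu\lesssim M^2\rho^2h\quad\text{if }\rho\ge R_1 .
\end{equation}
The second bound follows from $\E\mu\lesssim1$ when $R^2=1/\lambda$. When $R^2=\Bi$, it follows from \eqref{beta} and
\begin{equation}\label{betabar}
\int_{x+S(\rho,h)}\bar\beta\lesssim\frac{M^2\rho^2h}T\qquad(\rho\ge R_1).
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{far}
\frac1\rho\int_{S(\rho,h)}P\lesssim\frac{hM}{\sqrt T}\,\frac\rho{R_1}\lesssim hT^{-1/10}\,\frac\rho{R_2}\qquad(\rho\ge R_1).
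\end{equation}

Fix a smooth function $\chi(x')\ge0$ of integral one that depends only on $|y|$ and is positive exactly when $|y|<1/2$. Let $\psi(x_1)=\int\chi\,dx_3$, $\chi_\rho=\rho^{-2}\chi(\cdot/\rho)$ and $\psi_h=h^{-1}\psi(\cdot/h)$.

We first show that the shear far from a typical particle is uniform.

\begin{lemma}\label{lem_ambient}
Uniformly in $j\in\Z$ and in $f\in C^1(\R)$ supported in $[j-1,j+1]$,
\[
\Big|\int\chi_{R_2}(x')f(x_2)\bar s\,dx-\int f\Big|\le o(1)\|f\|_{C^1}.
\]
\end{lemma}

\begin{proof}
Take $\|f\|_{C^1}\le1$ and fix $\delta>0$. If $R^2=\Bi$, the left side is at most $C\delta+C_\delta M^2/T$, by \eqref{beta} and \eqref{betabar}.

Now let $R^2=1/\lambda$. Tile space by cells of size $R_2\times1\times R_2$, and divide each edge into $\lceil1/\delta\rceil$ equal parts. Mark a cell if one of its subcells, of volume $v$, contains a number of selected points that differs from $\lambda v$ by more than $\delta\lambda v$. Since $\lambda R_2^2=M^4$, Lemma \ref{lem_count} shows that Lemma \ref{lem_rare} applies with $\Lambda=c_\delta M^4$. The same is true after translating the marks by $j\mathbf e_2$. For the resulting set $\mathcal B$, the bound $R_2\E|p|\lesssim M^2/\sqrt T\le1$ gives
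\[
\langle1_{\mathcal B}\mu\rangle\le C_\delta M^{-4}+C\lambda .
\]
Put $N(x)=\lambda_\Sel^{-1}\sum_{X\in\Sel}\chi_{R_2}(x'-X')f(x_2-X_2)$. By \eqref{palm}, the first integral in the lemma is $\langle Ns\rangle$. Outside $\mathcal B$, comparison with a Riemann sum gives $|N-\int f|\lesssim\delta$. Everywhere, $|N|\lesssim M^2$ by \eqref{mult}. Since $\E s=1$, the left side is at most $C\delta+C_\delta M^{-2}+CM^2\lambda$. As $\delta$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{lem_slabs}
For $1\le h\le\rho\le R_1$,
\begin{equation}\label{slabs}
\int_{S(\rho,h)}\bar\mu\lesssim\rho^2h,\qquad \int_{S(\rho,h)}P\lesssim\frac{\rho h}{\sqrt T},\qquad\int_{S(R_1,h)}\frac P{|x'|+h}\lesssim h,
\end{equation}
and, uniformly in $\rho$ and $h$,
\begin{equation}\label{thick}
\int\chi_\rho(x')\psi_h(x_2)\bar s\,dx=1+O(1/h)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Let $Z<\infty$ be the supremum of the averages of $\bar\mu$ over $S(\rho,h)$ and $S^*(\rho,h)$, for $1\le h\le\rho\le R_1$. Splitting into dyadic ranges of $|x'|$ and using \eqref{ebar}, we get
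\begin{equation}\label{Zbound}
\int_{S(R_1,h)}\frac P{|x'|+h}\lesssim\Big(\frac hT\Big)^{1/2}\Big(\int_{S(R_1,h)}\frac{\bar\mu}{(|x'|+h)^2}\Big)^{1/2}\lesssim h\sqrt Z .
\end{equation}

Define $K_{h_1,h_2}=\chi_{h_1}(x')\psi_{h_2}(x_2)$ for $h_1\ge h_2$, and $K_{h_1,h_2}=K_{h_2,h_1}^*$ for $h_1<h_2$. In both cases the marginals are $\psi_{h_1}(x_1)$ and $\psi_{h_2}(x_2)$. Let $m(h_1,h_2)=\int K_{h_1,h_2}\bar s$. The function $\psi_h$ splits into $O(h)$ pieces of $C^1$ norm $O(1/h)$ to which Lemma \ref{lem_ambient} applies. Hence $m(R_2,h)$ and $m(h,R_2)$ equal $1+o(1)$, uniformly for $1\le h\le R_2$.

Suppose that $a\le a'\le2a$, $b\le b'\le2b$ and $a\ge b$. The kernel $K_{a,b}-K_{a',b}-K_{a,b'}+K_{a',b'}$ has vanishing marginals, so Lemma \ref{lem_marg}(a) gives
\[
|m(a,b)-m(a',b)-m(a,b')+m(a',b')|\lesssim\frac1{ab^2}\int_{S(2a,2b)}P .
\]
The mirror estimate holds if $a<b$. Let $a$ and $b$ run through the sequences $\min(2^ih_1,R_2)$ and $\min(2^ih_2,R_2)$. For fixed $b$, the sum over $a\ge b$ is $O((1+\sqrt Z)/b)$, by \eqref{Zbound} and \eqref{far}. The terms with $a<b$ are treated in the same way. The whole sum telescopes, and we obtain
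\[
m(h_1,h_2)=1+o(1)+O\Big(\frac{1+\sqrt Z}{\min(h_1,h_2)}\Big),\qquad1\le h_1,h_2\le R_2 .
\]
Now $K_{8\rho,8h}\gtrsim(\rho^2h)^{-1}$ on $S(\rho,h)$, and $\bar\mu=\bar s+\bar e$. With \eqref{ebar}, this gives $Z\lesssim1+\sqrt Z$, so $Z\lesssim1$. All the claims follow, the second bound in \eqref{slabs} by the Cauchy--Schwarz inequality.
\end{proof}

Next we divide space among the particles. For $X\in\Sel$, put $A_X=X+S(r_1,1)$ and $V_X=X+S^*(r_1,1)$. The sets $A_X$ are pairwise disjoint, and so are the sets $V_X$. Let
\[
A_X':=\{x\in A_X:\ x\in V_Y\text{ and }|x-Y|\le|x-X|\text{ for some }Y\in\Sel\},
\]
where $Y=X$ is allowed. Define $V_X'$ symmetrically. The sets $A_X\setminus A_X'$ and $V_X\setminus V_X'$, $X\in\Sel$, are all pairwise disjoint. Therefore
\begin{equation}\label{budget}
\E^0\int_{A_0\setminus A_0'}e+\E^0\int_{V_0\setminus V_0'}e\le\frac{\E e}{\lambda_\Sel}.
\end{equation}

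\begin{lemma}\label{lem_cross}
We have $\displaystyle\E^0\int_{A_0'}\frac{|p|}{1+|x|}\,dx\lesssim T^{-1/2}$.
\end{lemma}

\begin{proof}
Let $1\le r\le4r_1$. The set $A_0'\cap B(0,r)$ is covered by the columns
\[
C_Y=\{|x_1-Y_1|\le1,\ |x_2|\le1,\ |x_3|\le r\},\qquad Y\in\Sel,\quad|Y|\le2r .
\]
Fix a smooth $b:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Let $G$ be the compactly supported primitive of $b(z)-r^{-1}b(z/r)$. Then $|G|\lesssim1$ and $|G''|\lesssim1_{[-2,2]}+r^{-2}$. Test \eqref{I1} with $G(x_1-Y_1)G(x_2)b(x_3/r)$, expand the product $G'(x_1-Y_1)G'(x_2)$, and use $\mu=s+e$. This gives $\int_{C_Y}\mu\lesssim\Phi(0)+\Phi(Y)$, where
\[
\Phi(X):=\int_{X+(S(4r,2)\cup S^*(4r,2))}\Big(\frac\mu r+|p|+e\Big)+\frac1{r^2}\int_{X+S(4r,4r)}\mu .
\]
By \eqref{ebar} and \eqref{slabs}, $\E^0\Phi(0)\lesssim r$. By stationarity, $\E^0\sum_Y\Phi(Y)=\E^0\sum_Y\Phi(0)$, the sums being over $Y\in\Sel$ with $|Y|\le2r$. Using \eqref{mult}, we conclude that
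\[
\frac1{r^2}\,\E^0\int_{A_0'\cap B(0,r)}\mu\lesssim\frac1r+M^3\lambda r^2 .
\]
Since $M^3\lambda r_1^2\le1$, summation over dyadic $r$ gives $\E^0\int_{A_0'}\mu\,(1+|x|)^{-2}\lesssim1$. Also $\int_{A_0}\bar e\lesssim1/T$. The lemma follows from \eqref{ep} and the Cauchy--Schwarz inequality.
\end{proof}

The next lemma is the transport inequality, and it carries the sharp constant.

\begin{lemma}\label{lem_transport}
Let $f(t,z)$ be smooth and compactly supported in $[0,1]\times(-1,1)$, with $f_t+\frac12f_z^2\le0$. For each fixed $h\ge1$,
\[
\int f(1,z)\,dz-\int\chi_h(x')f(0,x_2)\bar s\,dx\le\frac T{4\pi}\,\E^0\int_{A_0\setminus A_0'}e+\frac{C_f}h+o(1).
\]
\end{lemma}

\begin{proof}
Put $c(t)=\int f(t,z)\,dz$ and $g(t,z)=f(t,z)-c(t)\psi_h(z)$. Then $g=G_z$, where $G$ is bounded uniformly in $h$ and is supported in $|z|\le h$. Let $L=\log(r_1/h)\le T$, $r=r(t)=he^{Lt}$, and
\[
I(t)=\int\chi_r(x')g(t,x_2)\bar s\,dx .
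\]

We first note that $I(1)=o(1)$. Pass from $\chi_{r_1}$ to $\chi_{R_2}$ in $O(\log M)$ dyadic steps. Since $g$ has integral zero, Lemma \ref{lem_marg}(a) applies at each step. By \eqref{slabs} and \eqref{far}, the total change is $o(1)$. At radius $R_2$, use Lemma \ref{lem_ambient}.

Let $\Theta_r(x')$ be the compactly supported function of $|y|/r$ with $\nabla_y\Theta_r=y\chi_r$. Then $\Delta_y\Theta_r=-r\partial_r\chi_r$, and the derivatives of order $i$ of $\Theta_r$ are $O(r^{-i})$. Testing \eqref{I4} with $\Theta_r(x')G(t,x_2)$ gives
\[
I'(t)=\int\chi_rg_t\,\bar s-L\int\chi_rg_z\;y\cdot\bar q+O\Big(\frac L{r^2}\int_{S(r,h)}P\Big).
\]
We integrate in $t$, noting that $L\,dt=dr/r$. By \eqref{slabs}, the last term contributes $O(T^{-1/2})$. Since $\int\chi\,dx'=1$ and $dx'=2\,dy$, we have
\begin{equation}\label{weights}
\int_0^\infty\chi_r|y|^2\,\frac{dr}r=\frac1{4\pi},\qquad\int_h^\infty\chi_r|y|\,\frac{dr}r\lesssim\frac1{|x'|+h}.
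\end{equation}

Consider the terms that contain $\psi_h$. The part $c\psi_h'$ of $g_z$ contributes $O(1/h)$, by \eqref{weights} and the last bound in \eqref{slabs}. The corresponding parts of $g_t$ and of $I(0)$ are evaluated by \eqref{thick}. We are left with
\[
c(1)-\int\chi_hf(0,x_2)\bar s=\E^0\int_0^1\!\!\int\chi_r\big(f_t\,s-Lf_z\;y\cdot q\big)\,dx\,dt+O(1/h)+o(1).
\]
The integrand is supported in $A_0$. By \eqref{weights} and Lemma \ref{lem_cross}, the term containing $q$ contributes $o(1)$ on $A_0'$. On $A_0\setminus A_0'$ we use \eqref{ep} in the form
\[
|Lf_z\;y\cdot q|\le\tfrac12f_z^2\,\mu+L^2|y|^2e .
\]
Finally, write $f_ts=f_t\mu-f_te$. The terms containing $\mu$ have a nonpositive sum, because $f_t+\frac12f_z^2\le0$. The term $f_te$ contributes $O(1/T)$ by \eqref{ebar}. By \eqref{weights}, the remaining term is at most $\frac L{4\pi}\E^0\int_{A_0\setminus A_0'}e$.
\end{proof}

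\begin{lemma}\label{lem_lower}
We have $\J(E_0,\lambda,\Bi)\ge(4\pi/3-o(1))H\lambda/T$.
\end{lemma}

\begin{proof}
For $(a,\omega)=(a_i,\omega_i)$ and $0\le t<1/\omega$, consider
\[
f(t,z)=\begin{cases}
\dfrac{\omega a^2}2-\dfrac{\omega z^2}{2(1-\omega t)},&|z|\le(1-\omega t)a,\\[3mm]
\dfrac{(a-|z|)_+^2}{2t},&|z|>(1-\omega t)a ,
\end{cases}
\]
with $f(0,z)=0$ for $|z|>a$. This function is Lipschitz and solves $f_t+\frac12f_z^2=0$ almost everywhere. Direct integration gives
\[
\int f(0,z)\,dz=\frac{2H}3,\qquad\int f(1,z)\,dz=\frac{(2-\omega)H}3 .
\]
Fix $\delta>0$. Subtract a small constant from $f$, take the positive part, and mollify, using a one-sided kernel in $t$. By convexity, the result satisfies $f_t+\frac12f_z^2\le0$. This inequality also survives multiplication by a constant in $(0,1]$. We thus obtain smooth subsolutions $f_1$ and $f_2$, compactly supported in $|z|<a_1$ and $|z|<a_2$, such that
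\begin{equation}\label{masses}
\int f_1(0,\cdot)=\int f_2(0,\cdot)=:c_0,\qquad\int f_1(1,\cdot)+\int f_2(1,\cdot)-c_0\ge\frac H3-\delta .
\end{equation}

There is a $k_0\in C_c^\infty(\mathcal O)$ with marginals $f_1(0,x_1)$ and $f_2(0,x_2)$ and with $\int x_3k_0=0$. To see this, use a partition of unity to find a function in $C_c^\infty(\mathcal O)$ with the correct $x_1$ marginal. The error in its $x_2$ marginal has integral zero, so it equals $F'$ for some $F\in C_c^\infty(-a_2,a_2)$. Correct it by $\partial_2k_1$, where $k_1\in C_c^\infty(\mathcal O)$ has $x_2$ marginal $F$. Then adjust $\int x_3k_0$ by adding the $x_3$ derivative of a bump.

For fixed $h$, Lemma \ref{lem_marg}(b) applies to
\[
k=\chi_h(x_1,x_3)f_2(0,x_2)+\chi_h(x_2,x_3)f_1(0,x_1)-c_0\,\chi_h(x_1,x_3)\psi_h(x_2)-k_0 .
\]
With \eqref{slabs}, it gives $\int k\bar s=o(1)$. The particle is rigid, so $\int k_0\bar s=0$. By \eqref{thick},
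\[
\int\chi_h(x_1,x_3)f_2(0,x_2)\bar s+\int\chi_h(x_2,x_3)f_1(0,x_1)\bar s=c_0+O(1/h)+o(1).
\]
Add Lemma \ref{lem_transport} for $f_2$ to its mirror image for $f_1$, and use \eqref{budget} and \eqref{masses}. We find that
\[
\frac H3-\delta\le\frac{T\,\E e}{4\pi\lambda_\Sel}+\frac{C_\delta}h+o(1).
\]
Pass to the limit in $\lambda$ and $\Bi$, then let $h\to\infty$ and $\delta\to0$.
\end{proof}

\subsection{Upper bound in simple shear}

We begin with a crude construction for the unselected particles. It is valid for every $E$.

\begin{lemma}\label{lem_clusters}
Suppose that $\Gamma\supset B(0,6)$. There is a smooth stationary divergence-free field $w^{\rm cl}$, supported in the union of the balls $B(Y,3)$, $Y\in\PP\setminus\Sel$, such that $E+\nabla^sw^{\rm cl}$ has mean $E$, vanishes in the unselected particles, and satisfies
\[
\E\,(e+\beta)(E+\nabla^sw^{\rm cl})\lesssim\lambda^2|\Gamma| .
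\]
\end{lemma}

\begin{proof}
Group the unselected points into clusters $\mathcal C$, according to the connected components of the union of these balls. For a Poisson process, counting trees shows that a typical point lies in a component of size $j$ with probability at most $(C\lambda)^{j-1}$. By (H1), the clusters are therefore finite, and for each fixed $m$ the sum of $(\#\mathcal C)^m$ per unit volume has mean $O(\lambda^2|\Gamma|)$.

Let $x_{\mathcal C}$ be the barycenter of $\mathcal C$, and let $A_{\mathcal C}$ be a homogeneous quadratic field in $x-x_{\mathcal C}$ whose curl is $E(x-x_{\mathcal C})$. Let $\zeta_{\mathcal C}$ be the indicator of $\bigcup_{Y\in\mathcal C}B(Y,2)$, mollified at scale $1/2$. Put $w^{\rm cl}=-\sum_{\mathcal C}\operatorname{curl}(\zeta_{\mathcal C}A_{\mathcal C})$. The terms have disjoint compact supports, of volume $O(\#\mathcal C)$, and their gradients are $O((\#\mathcal C)^2)$. The claims follow.
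\end{proof}

\begin{lemma}\label{lem_upper}
We have $\J(E_0,\lambda,\Bi)\le(4\pi/3+o(1))H\lambda/T$.
\end{lemma}

\begin{proof}
Fix a small $\delta>0$. Apart from the terms $O(\delta)$, constants may depend on $\delta$. Let $R_3=R/T$, and now select points using $\Gamma=S(10R_3,10)\cup S^*(10R_3,10)$. Then $\lambda|\Gamma|\lesssim T^{-2}$.

\emph{The flow in one slab.} Let $(a,\omega)=(a_2,\omega_2)$. Choose a smooth odd function $m$, supported in $[-2,2]$, such that
\[
m(z)=\frac{\omega z}{1-\omega}\ \text{ for }|z|\le(1-\omega)a,\qquad-1<m'\le\frac\omega{1-\omega},\qquad\int m^2\le\frac23\omega^2a^3+\delta .
\]
It is obtained by smoothing the tent function that returns to zero at $z=a$. For $0\le t\le1$, let $U(t,\cdot)$ be the inverse of $z\mapsto z+tm(z)$. Then $U$ is odd in $z$, $U=z$ if $t=0$ or $|z|\ge2$, and $U(1,z)=(1-\omega)z$ for $|z|\le a$. Moreover,
\begin{equation}\label{profile}
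U_z-(1-\omega)\ge\omega(1-\omega)(1-t),\qquad\int\frac{U_t^2}{U_z}\,dz=\int m^2 .
\end{equation}

Choose a smooth nonincreasing $\theta$, equal to $1$ on $(-\infty,\delta]$ and to $0$ on $[1,\infty)$, with $\int\theta'^2\le1+O(\delta)$. Being smooth, it satisfies $\theta'^2\lesssim1-\theta$. Set
\[
t(x')=\theta\Big(\frac{\log|y|}{\log R_3}\Big),\qquad\Psi(x)=\int_{-\infty}^{x_2}\big(U(t(x'),z)-z\big)\,dz,\qquad w_2=(\partial_2\Psi,-\partial_1\Psi,0).
\]
The field $w_2$ is divergence free, has bounded gradient, and is supported in $S(2R_3,2)$. In $\mathcal O$ we have $\nabla^sw_2=-\omega_2E_0$. For $E_0+\nabla^sw_2$ we compute
\[
s=U_z-\partial_1^2\Psi,\qquad|p|^2=U_t^2|\nabla_yt|^2+(\partial_1\partial_3\Psi)^2 .
\]
Both second derivatives of $\Psi$ here are $O(b)$, where
\[
b(x):=\frac1{T|y|^2}\,1_{\{R_3^\delta\le|y|\le R_3,\ |x_2|\le2\}},\qquad\int b\lesssim1 .
\]
Since $\int|\nabla_yt|^2dx'=4\pi\int\theta'^2/\log R_3$, \eqref{ep} and \eqref{profile} give
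\begin{equation}\label{oneslab}
\int e(E_0+\nabla^sw_2)\le\frac{4\pi\omega_2H/3+O(\delta)+o(1)}T .
\end{equation}
We also need the pointwise bound
\begin{equation}\label{crossing}
e(\omega_2E_0+\nabla^sw_2)\lesssim b .
\end{equation}
Up to an error $O(b)$, this strain has $s=U_z-(1-\omega)\gtrsim1-t$ and $|p|^2=U_t^2|\nabla_yt|^2\lesssim(1-t)b$. So \eqref{crossing} follows from \eqref{ep} and the Lipschitz continuity of $e$.

\emph{The full flow.} Define $w_1$ as the mirror image of this construction, with $(a_1,\omega_1)$. Put
\[
w=w^{\rm cl}+\sum_{X\in\Sel}(w_1+w_2)(\cdot-X).
\]
The horizontal slabs are pairwise disjoint, and so are the vertical ones. The slabs of $X$ avoid $B(Y,3)$ for every other $Y\in\PP$. Since $\omega_1+\omega_2=1$, the field $E_0+\nabla^sw$ vanishes in all particles. It is thus admissible.

By \eqref{oneslab}, the points lying in exactly one slab contribute at most $(4\pi H/3+O(\delta)+o(1))\lambda/T$ to $\E e$. Consider a point in the horizontal slab of $X$ and the vertical slab of $Y$. Write $E_0=\omega_2E_0+\omega_1E_0$. As $e$ is subadditive, \eqref{crossing} gives $e\lesssim b(\cdot-X)+b^*(\cdot-Y)$ there. The pairs $X=Y$ contribute $O(\lambda\int_{|x_1|\le2}b)=O(\lambda R_3^{-\delta})$. By (H1), the pairs $X\ne Y$ contribute $O(\lambda^2R_3^2\int b)=O(\lambda/T^2)$.

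On the slabs, $\beta$ is bounded, so they contribute $O(\lambda R_3^2/\Bi)=O(\lambda/T^2)$ to $\E\beta/\Bi$. By Lemma \ref{lem_clusters}, the clusters contribute $O(\lambda/T^2)$ in all. It remains to let $\delta\to0$.
\end{proof}

\subsection{Motions that are not planar}\label{sec_nonplanar}

\begin{proof}[Proof of Theorem \ref{thm_nonplanar}]
\emph{Upper bound.} The construction of Lemma \ref{lem_clusters} for a single ball shows that $\kappa(E)<\infty$. Let $w$ be a competitor for $\kappa(E)$, supported in $B(0,\varrho)$, and take $\Gamma=B(0,2\varrho+6)$. The field $w^{\rm cl}+\sum_{X\in\Sel}w(\cdot-X)$ gives
\[
\J\le\lambda\int e(E+\nabla^sw)+C_w(\lambda^2+\lambda/\Bi).
\]
Hence $\limsup\J/\phi\le\kappa(E)$.

\emph{Lower bound.} Choose axes in which $E=\operatorname{diag}(\alpha_1,\alpha_2,\alpha_3)$, with all $\alpha_i\ne0$. For $i\ne j$, the identity $\partial_j^2D_{ii}+\partial_i^2D_{jj}=2\partial_i\partial_jD_{ij}$ expresses $\partial_i^2s/\alpha_i+\partial_j^2s/\alpha_j$ through second derivatives of $p$. These three equations determine each $\partial_i^2s$. Therefore
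\begin{equation}\label{elliptic}
\Delta s=\mathcal Lp ,
\end{equation}
where $\mathcal L$ is a homogeneous second-order operator with constant coefficients.

Consider a sequence $\lambda\to0$ and admissible fields with $\E e/\lambda\to\mathcal A<\infty$. Put $M=\log(1/\lambda)$, $d=\lambda^{-1/3}/M$ and $R_2=M^2\lambda^{-1/3}$. Select points using $\Gamma=B(0,8d)$, and define Palm averages by \eqref{palm}. Let $\nu_r$ be a radial mollifier, positive exactly on $B(0,r)$. For $x_0\in\R^3$, set $\sigma(r)=(\nu_r*\bar s)(x_0)$. The following estimates are uniform in $x_0$.

The argument of Lemma \ref{lem_ambient}, with cubic cells of side $R_2$, gives $\sigma(R_2)=1+o(1)$. Indeed, we now have $\Lambda=c_\delta M^6$ and $|N|\lesssim M^3$.

For $r\le r'\le2r$, the function $\nu_r-\nu_{r'}$ is the Laplacian of a function supported in $B(0,2r)$. So \eqref{elliptic} gives
\[
|\sigma(r)-\sigma(r')|\lesssim r^{-3}\int_{B(x_0,2r)}P .
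\]
For $r\ge d$, the right side is $O(M^3\E|p|)=O(M^3\sqrt\lambda)$. For $1\le r\le d$, it is $O(\sqrt Z\,r^{-3/2})$, where $Z=\sup_{1\le r\le2d}r^{-3}\int_{B(x_0,r)}\bar\mu$, because $\int_{B(x_0,4d)}\bar e\lesssim1$. Summing over dyadic scales and using $\bar\mu=\bar s+\bar e$, we get $Z\lesssim1+\sqrt Z$. Hence $Z\lesssim1$, and
\begin{equation}\label{sigma}
\sigma(r)=1+O(r^{-3/2})+o(1),\qquad1\le r\le R_2 .
\end{equation}

Fix $\delta\in(0,1)$. Along a subsequence, $\nu_\delta*\bar D$ converges locally uniformly to a smooth bounded field $D^\infty$. This field is traceless, satisfies the compatibility equations for a strain, and vanishes in $B(0,1-\delta)$. The balls $B(X,4d)$, $X\in\Sel$, are disjoint, so Jensen's inequality and Fatou's lemma give $\int e(D^\infty)\le\mathcal A$. Since $D^\infty$ is bounded, \eqref{ep} shows that $p^\infty\in L^2$.

By the Fourier transform, \eqref{elliptic} with right side $\mathcal Lp^\infty$ has a solution in $L^2$. It differs from $s^\infty$ by a harmonic function in $L^2+L^\infty$, that is, by a constant. By \eqref{sigma}, the constant is $1$. Thus $D^\infty-E\in L^2$. It also follows that $\mathcal A>0$: otherwise $p^\infty=0$ and $s^\infty\equiv1$, whereas $s^\infty(0)=0$. Together with the upper bound, this proves $\kappa(E)>0$.

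By compatibility, $D^\infty-E=\nabla^sw$ with $\nabla w\in L^2$ and $\nabla\cdot w=0$. Cut $w$ off on large annuli and correct the divergence there with Bogovskii's operator \cite[Section III.3]{galdi}. This gives divergence-free fields $w_j\in C_c^\infty$ with $\nabla w_j=\nabla w$ in $B(0,1)$ and $\nabla w_j\to\nabla w$ in $L^2$. Since
\[
|e(E+F)-e(E+F')|\lesssim(|F|+|F'|)\,|F-F'|,
\]
we have $\int e(E+\nabla^sw_j)\to\int e(D^\infty)$. After rescaling $B(0,1-\delta)$ to the unit ball, we conclude that $\mathcal A\ge\frac{4\pi}3(1-\delta)^3\kappa(E)$. Letting $\delta\to0$ completes the proof.
\end{proof}

\end{document}
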